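\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\what}{\widehat{w}}
\newcommand{\glue}{\mathtt{glue}}
\newcommand{\packtypes}{\texttt{pack-types}}
\newcommand{\harp}{\mathtt{HaRP}}
\newcommand{\hasp}{\mathtt{HaSP}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\E}{E}

\title{A Harmonic $1.46$-Approximation for Demand Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In demand bin packing, each item has a duration and a demand. We must schedule the items in as few bins as possible, where a bin is a unit time interval with unit capacity. The best absolute approximation ratio for this problem is $2$, and it was open whether the asymptotic approximation ratio (AAR) can be smaller than $2$. We show that it can. We first give a harmonic-based algorithm that runs in $O(n\log n)$ time and has AAR $19/12+\eps$. We then combine it with a configuration LP to get a deterministic polynomial-time algorithm having AAR $1+\ln(19/12)+\eps$, where $1+\ln(19/12)<1.46$. The analysis carries the weighting-function method for geometric bin packing over to demand packings. We also obtain asymptotic approximation schemes for skewed items and for slightly longer bins, and we show that the geometric and demand optima are asymptotically within a factor $1.692$ of each other.
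\end{abstract}

\section{Introduction}

Many jobs run for a fixed time and draw a fixed amount of a shared resource. Examples are appliances that draw electric power and parallel programs that occupy processors. In this paper, we study how to distribute such jobs over the fewest identical days or machines.

Let $I$ be a set of $n$ items, where item $i$ has a rational \emph{width} $w(i)\in(0,1]$ and \emph{height} $h(i)\in(0,1]$. A \emph{packing into a bin} gives each item a start time $s(i)\in[0,1-w(i)]$. Item $i$ is \emph{alive} during $[s(i),s(i)+w(i))$, and at every time the total height of the alive items, called the \emph{load}, must be at most $1$. In the \emph{demand bin packing} problem (DBP), we have to pack $I$ into the minimum number of bins. We denote this number by $\opt(I)$.

DBP is a relaxation of two-dimensional geometric bin packing (2BP), in which every item also needs a fixed vertical position. Some sets of items have a demand packing but no geometric packing~\cite{bladek}. Hence, an approximation guarantee for 2BP does not by itself give one for DBP.

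DBP contains classic bin packing, so we look for approximation algorithms. An algorithm has \emph{asymptotic approximation ratio} (AAR) at most $\alpha$ if it uses at most $\alpha\opt(I)+o(\opt(I))$ bins.

\subsection{Prior Work}

Albers, G\'alvez and \"Ozdemir~\cite{ago} gave an absolute $3$-approximation for DBP. They also gave $2$-approximations for short items and for squares, and showed that an absolute ratio below $2$ is NP-hard. A recent paper~\cite{tight2} gives an absolute $2$-approximation for all instances. It points out that no way of getting an AAR below $2$ is known. For the related demand strip packing problem, ratios of $5/3+\eps$~\cite{deppert,galvez} and then $3/2+\eps$~\cite{eberle} were obtained.

Much more is known for 2BP. Caprara~\cite{caprara} used the harmonic rounding of Lee and Lee~\cite{leelee} to get an AAR arbitrarily close to $T_\infty\approx1.691$. Sharma~\cite{sharma} extended this approach to rotations and to multiple-choice packing. The Round-and-Approx framework of Bansal, Caprara and Sviridenko~\cite{bcs} gave $1+\ln T_\infty+\eps$. Jansen and Pr\"adel~\cite{jp} obtained $3/2+\eps$, and Bansal and Khan~\cite{bk} obtained $1+\ln(3/2)+\eps\approx1.406$.

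\subsection{Our Contributions}

We answer the question raised in~\cite{tight2}.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, DBP has a deterministic polynomial-time algorithm that uses at most $(1+\ln(19/12)+\eps)\opt(I)+O_\eps(1)$ bins.
\end{theorem}

Our starting point is the method of~\cite{caprara,sharma}. Round one dimension of the items, turn the dual of a configuration LP into weights for the other dimension, and bound the weight of a bin using a weighting function. In Section~\ref{sec:ideas}, we show that the last step remains valid for demand packings.

In Section~\ref{sec:harp}, we give an $O(n\log n)$-time algorithm, called $\harp$, having AAR $19/12+\eps$. Harmonic rounding alone would lose a factor $T_\infty$. We do better by also deleting items from a bin at two random times that are half a bin apart. Items slightly wider than $1/2$, which are the worst for harmonic rounding, almost always survive this deletion.

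In Section~\ref{sec:hasp}, we apply Round-and-Approx~\cite{bcs,bk} to $\harp$ and prove Theorem~\ref{thm:main}. That framework needs a solvable configuration LP. We get one by gluing all items that have a small side into large containers.

In Section~\ref{sec:ext}, we give the results on skewed items, longer bins and geometric packings. Our ratio does not reach the $1.406$ known for 2BP, and we do not claim that it is optimal.

\section{Preliminaries}

Fix $\eps$ such that $1/\eps$ is an integer and $\eps\le1/10$. The notation $O(\cdot)$ hides absolute constants, and $O_\eps(\cdot)$ hides constants that depend only on $\eps$. Running times count arithmetic operations. Let $\rho:=19/12$.

Let $a(i):=w(i)h(i)$ be the area of item $i$. For a function $z$ on items and a multiset $X$, let $z(X):=\sum_{i\in X}z(i)$. Clearly $a(I)\le\opt(I)$. We say that $X$ \emph{fits} if it has a packing into one bin.

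Consider a packing into a bin. A \emph{stack} is the set of items alive at some time. A \emph{chain} is a set of items whose time intervals are pairwise disjoint. Stacks have total height at most $1$, and chains have total width at most $1$.

We use two standard properties of Next-Fit Decreasing Height (NFDH)~\cite{cgjt}.

\begin{fact}\label{fact:nfdh}
(a) Any set $X$ can be geometrically packed into at most $4a(X)+3$ bins in $O(|X|\log|X|)$ time.
(b) If NFDH packs items with both sides at most $\mu$ into squares of side $\eta>\mu$, then every square but the last receives area at least $(\eta-\mu)^2$.
\end{fact}

For (a), NFDH builds shelves of total height at most $2a(X)+1$, and Next-Fit packs the shelves into bins.

\section{Important Ideas from Harmonic Algorithms}\label{sec:ideas}

This section describes the three tools used by both of our algorithms.

\subsection{Weighting Functions}

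\begin{definition}
A function $g:(0,1]\to[0,1]$ is a \emph{weighting function} if $\sum_j g(x_j)\le1$ for every finite sequence with $\sum_j x_j\le1$.
\end{definition}

If a set of items has a geometric packing into a bin, then $\sum_i g_1(w(i))\,g_2(h(i))\le1$ for all weighting functions $g_1,g_2$~\cite{fs}; see~\cite[Theorem 1]{sharma}. In resource-constrained scheduling, such functions have been applied to the heights~\cite{cn}. We need the following version for demand packings. Taking $v(i)=g_2(h(i))$ in it gives the product inequality above.

\begin{theorem}\label{thm:dff}
Let $B$ be packed into a bin. Let $v:B\to\mathbb{R}_{\ge0}$ be such that $v(X)\le1$ for every stack $X$. Then $\sum_{i\in B}v(i)\,g(w(i))\le1$ for every weighting function $g$.
\end{theorem}

We also need to know when items can be widened.

\begin{lemma}\label{lem:stretch}
Let $B$ be packed into a bin. Give each item a new width $\what(i)>0$, and suppose that $\what(C)\le W$ for every chain $C$. Then the items with their new widths can be scheduled within $[0,W)$ with load at most $1$. Moreover, each start time is $\what(C)$ for some $C\subseteq B$.
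\end{lemma}

Both statements are proved in Appendix~\ref{app:dff}. Lemma~\ref{lem:stretch} with $\what=w$ lets us decide in constant time whether a constant number of items fit: try all subset sums of the widths as start times.

\subsection{The Harmonic Function}

The harmonic function is $f(x):=1/\lfloor1/x\rfloor$. Lee and Lee~\cite{leelee} showed that $f/T_\infty$ is a weighting function. We use a modification of $f$. Define
\[
r(x):=\begin{cases}2x & x\le1/2\\ 2x-1 & x>1/2\end{cases}
\qquad\text{and}\qquad
\psi(x):=(5+3r(x))\,f(x).
\]
Later, $r(x)$ will be roughly the probability that an item of width $x$ is deleted.

\begin{lemma}\label{lem:psi}
$\frac{3}{29}\psi$ is a weighting function.
\end{lemma}
\begin{proof}
Consider positive numbers whose sum is at most $1$. Call $\lfloor1/x\rfloor$ the \emph{rank} of $x$. For numbers of rank $1$, $2$ and $3$, respectively,
\[
\psi(\tfrac12+u)=5+6u,\qquad \psi(\tfrac13+u)=\tfrac72+3u,\qquad \psi(\tfrac14+u)=\tfrac{13}{6}+2u,
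\]
where $u>0$. If $x$ has rank $q\ge2$, then $x>1/(q+1)$, so
\[ \psi(x)=\frac{5+6x}{q}\le\Big(5+\frac{11}{q}\Big)x. \]

In each case below, we single out the numbers listed in the first column. All other numbers have rank at least $q$, either by the case assumption or because their sum is less than $1/q$. We bound their contribution by $5+11/q$ times the remaining length. This slope exceeds the coefficient of $u$ for every singled-out number, so the resulting bound is largest when all the $u$ are $0$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|l|}
\hline
Singled-out ranks & Assumption on the others & $q$ & Bound on $\sum\psi$\\ \hline
$1,2$ & & $6$ & $5+\frac72+\frac{41}{6}\cdot\frac16=\frac{347}{36}$\\
$1$ & no rank $2$ & $3$ & $5+\frac{26}{3}\cdot\frac12=\frac{28}{3}$\\
$2,2,3$ & & $12$ & $7+\frac{13}{6}+\frac{71}{12}\cdot\frac1{12}=\frac{1391}{144}$\\
$2,2$ & no rank $3$ & $4$ & $7+\frac{31}{4}\cdot\frac13=\frac{115}{12}$\\
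$2$ & no rank $1$ or $2$ & $3$ & $\frac72+\frac{26}{3}\cdot\frac23=\frac{167}{18}$\\
none & no rank $1$ or $2$ & $3$ & $\frac{26}{3}$\\ \hline
\end{tabular}
\end{center}
The cases are exhaustive, and every bound is at most $\frac{1392}{144}=\frac{29}{3}$.
\end{proof}

\subsection{The $\glue$ Subroutine}

The subroutine $\glue$ reduces DBP to the case where all items are large in both dimensions.

\begin{property}\label{prop:glue}
In $O_\eps(n\log n)$ time, $\glue(I)$ returns a number $\eta>0$ with $1/\eta=O_\eps(1)$, a subset $I_0\subseteq I$, and a set $J$ of at most $n$ items with both sides in $[\eta,1]$, such that:
\begin{enumerate}
\item[(a)] $a(I_0)\le3\eps\opt(I)+O_\eps(1)$.
\item[(b)] The items of $I\setminus I_0$ are geometrically packed inside the items of $J$. So any packing of $J$ gives a packing of $I\setminus I_0$ into the same bins.
\item[(c)] $\opt(J)\le(1+24\eps)\opt(I)+O_\eps(1)$.
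\end{enumerate}
\end{property}

We describe $\glue$ and prove Property~\ref{prop:glue} in Appendix~\ref{app:glue}. From now on, $\eta$ and $J$ denote its output. A bin holds at most $\eta^{-2}$ items of $J$, and a chain has at most $1/\eta$ of them.

\section{Fast and Simple Algorithm for DBP ($\harp$)}\label{sec:harp}

Our first algorithm is \emph{Harmonic Round-and-Pack} ($\harp$). It rounds the items of $J$ to a constant number of types and packs the types almost optimally.

\subsection{Rounding the Widths}

Let $\mathcal W$ consist of the multiples of $\eps\eta$ in $(0,1]$ and the numbers $1/q$ for integers $1\le q\le1/\eta$. For $i\in J$, let $\what(i)$ be the smallest element of $\mathcal W$ that is at least $w(i)$. The \emph{rounded item} $i$ has width $\what(i)$ and height $h(i)$. By the choice of $\mathcal W$,
\begin{equation}\label{eq:round}
\what(i)\le w(i)+\eps\eta\qquad\text{and}\qquad\lfloor1/\what(i)\rfloor=\lfloor1/w(i)\rfloor.
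\end{equation}

\begin{definition}
A function $z:J\to\mathbb{R}_{\ge0}$ is \emph{valid} if $z(X)\le1$ for every multiset $X$ of rounded items that fits.
\end{definition}

The next theorem bounds the cost of rounding. The idea of making room by deleting the items that meet a thin strip goes back at least to its use for 2BP in~\cite{jp}. Here we use two random strips and balance them against harmonic rounding.

\begin{theorem}[Structural theorem]\label{thm:struct}
If $z$ is valid, then $z(J)\le\rho\opt(J)/(1-2\eps)$.
\end{theorem}
\begin{proof}
Let $B\subseteq J$ be packed into a bin, with the original widths. It suffices to show that $z(B)\le\rho/(1-2\eps)$. We derive two inequalities from two ways of building multisets that fit.

\emph{Repeating a stack.} Let $v(i):=z(i)/f(w(i))$, and let $X$ be a stack of $B$. For each $i\in X$, run $\lfloor1/w(i)\rfloor$ copies of the rounded item $i$ one after another. By \eqref{eq:round}, they finish by time $1$. The load is at most $h(X)\le1$, so this multiset fits. Its weight is $v(X)$, so $v(X)\le1$. By Theorem~\ref{thm:dff} and Lemma~\ref{lem:psi},
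\begin{equation}\label{eq:first}
\sum_{i\in B}z(i)\big(5+3r(w(i))\big)=\sum_{i\in B}v(i)\,\psi(w(i))\le\frac{29}{3}.
\end{equation}

\emph{Deleting at two windows.} Pick $\theta$ uniformly from $[0,\frac12-\eps]$. Consider the windows $[\theta,\theta+\eps)$ and $[\theta+\frac12,\theta+\frac12+\eps)$, which lie in $[0,1)$. Delete an item of width at most $1/2$ if its interval meets at least one window. Delete an item of width more than $1/2$ if its interval meets both windows. Let $B'$ be the set of remaining items.

A chain $C$ in $B'$ has at most one item of width more than $1/2$. That item misses a window, and all other items of $C$ miss both windows. So $C$ misses a whole window, and $w(C)\le1-\eps$. Since $|C|\le1/\eta$, \eqref{eq:round} gives $\what(C)\le1$. By Lemma~\ref{lem:stretch}, the rounded items of $B'$ fit. Hence, $z(B')\le1$ for every $\theta$.

Item $i$ meets $[x,x+\eps)$ iff $x$ lies in $A:=(s(i)-\eps,\,s(i)+w(i))$, an interval of length $w(i)+\eps$. The set of $\theta$ for which $\theta\in A$ or $\theta+\frac12\in A$ has measure at most $w(i)+\eps$. If $w(i)>1/2$, the set of $\theta$ for which both hold has measure at most $w(i)+\eps-\frac12$. Therefore, in both cases,
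\[ \Pr[i\notin B']\le\frac{r(w(i))+2\eps}{1-2\eps}\le r(w(i))+5\eps, \]
where we used $r\le1$ and $\eps\le1/10$. Taking expectations in $z(B')\le1$, we get
\begin{equation}\label{eq:second}
\sum_{i\in B}z(i)\big(1-r(w(i))\big)\le1+5\eps z(B).
\end{equation}

Adding three times \eqref{eq:second} to \eqref{eq:first} gives $8z(B)\le\frac{38}{3}+15\eps z(B)$. Hence, $(1-2\eps)z(B)\le\frac{19}{12}$.
\end{proof}

\subsection{Rounding the Heights}

We round the heights by linear grouping~\cite{fvl}. For $\omega\in\mathcal W$, let $J_\omega$ be the set of items with $\what(i)=\omega$. Sort $J_\omega$ in non-increasing order of height. Split it into consecutive groups of $\lceil\eps\eta^2|J_\omega|\rceil$ items, where the last group may be smaller.

Let $J_0$ be the union of the first groups. Since $\eta^2|J|\le a(J)\le\opt(J)$,
\begin{equation}\label{eq:j0}
|J_0|\le\eps\opt(J)+|\mathcal W|.
\end{equation}
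Let $K_1,\dots,K_t$ be the other groups, so $t=O_\eps(1)$. If $K_c\subseteq J_\omega$, define the \emph{type} $\tau_c$ as an item of width $\omega$ whose height is the largest height in $K_c$. Let $K_c^-$ be the group just before $K_c$. Then $|K_c^-|\ge|K_c|$. Every item of $K_c$ fits inside $\tau_c$, and $\tau_c$ fits inside every rounded item of $K_c^-$.

A \emph{configuration} is a vector $C\in\mathbb{Z}_{\ge0}^t$ such that the multiset with $C_c$ copies of each $\tau_c$ fits. There are $O_\eps(1)$ configurations, and we can list them. For $b\in\mathbb{R}_{\ge0}^t$, let
\[ \LP(b):=\min\Big\{\sum_Cx_C:\ \sum_CC_c\,x_C\ge b_c\text{ for all }c,\ \ x\ge0\Big\}. \]
For $S\subseteq J$, let $b(S):=(|S\cap K_1|,\dots,|S\cap K_t|)$.

\begin{lemma}\label{lem:lp}
$\LP(b(J))\le\rho\opt(J)/(1-2\eps)$.
\end{lemma}
\begin{proof}
Let $y\ge0$ be an optimal dual solution. Then $\sum_cC_cy_c\le1$ for every configuration $C$, and $\LP(b(J))=\sum_c|K_c|y_c$. Set $z(i):=y_c$ for $i\in K_c^-$, and set $z(i):=0$ for items that are in no $K_c^-$.

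Take a multiset of rounded items that fits. Shrink each of its items from $K_c^-$ to $\tau_c$, and drop the items that are in no $K_c^-$. We get a configuration of the same weight. So $z$ is valid. Since $\sum_c|K_c|y_c\le z(J)$, the lemma follows from Theorem~\ref{thm:struct}.
\end{proof}

\subsection{The Algorithm}

For $S\subseteq J$, the subroutine $\packtypes(S)$ puts each item of $S\cap J_0$ into its own bin. It then finds an optimal extreme point of $\LP(b(S))$ and rounds it up. Finally, it places the items of $S\cap K_c$ in the positions of the copies of $\tau_c$. An extreme point has at most $t$ non-zero entries. So by \eqref{eq:j0}, the number of bins used is at most
\begin{equation}\label{eq:packtypes}
\LP(b(S))+\eps\opt(J)+O_\eps(1).
\end{equation}

\begin{algorithm}[!ht]
\caption{$\harp(I)$: Returns a demand packing of $I$.}
\begin{algorithmic}[1]
\State $(\eta,I_0,J)=\glue(I)$. Pack $I_0$ using Fact~\ref{fact:nfdh}(a).
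\State Compute the groups $J_0,K_1,\dots,K_t$ and the types $\tau_1,\dots,\tau_t$.
\State Pack $J$ using $\packtypes(J)$.
\State Replace the items of $J$ by their contents, and \Return all the bins.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
$\harp(I)$ runs in $O_\eps(n\log n)$ time and uses at most $(19/12+O(\eps))\opt(I)+O_\eps(1)$ bins.
\end{theorem}
\begin{proof}
$I_0$ takes at most $12\eps\opt(I)+O_\eps(1)$ bins, by Property~\ref{prop:glue}(a). The bound for $J$ follows from \eqref{eq:packtypes}, Lemma~\ref{lem:lp} and Property~\ref{prop:glue}(c). The LP has constant size, so the running time is dominated by $\glue$ and by sorting.
\end{proof}

\section{Better Algorithm for DBP ($\hasp$)}\label{sec:hasp}

Our second algorithm is \emph{Harmonic Sample-and-Pack} ($\hasp$). Following~\cite{bcs,bk}, it first fills some bins with unrounded items of $J$, so that only about a $1/\rho$ fraction of every group remains. It then packs the remainder using $\packtypes$.

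Assume that $J\neq\emptyset$, and let $\mathcal F$ be the family of subsets of $J$ that fit. These sets have at most $\eta^{-2}$ items, so we can list $\mathcal F$ in polynomial time. Let $x^*$ be an optimal solution to
\begin{equation}\label{eq:biglp}
\min\Big\{\sum_{F\in\mathcal F}x_F:\ \sum_{F\ni i}x_F\ge1\text{ for all }i\in J,\ \ x\ge0\Big\}.
\end{equation}
Its value $\lambda$ satisfies $1\le\lambda\le\opt(J)$. Let $m$ be the smallest non-negative integer such that $(1-1/\lambda)^m\le1/\rho$. Then $m\le\lambda\ln\rho+1$.

\subsection{Choosing the Bins}

\begin{lemma}\label{lem:sample}
In polynomial time, we can find $F_1,\dots,F_m\in\mathcal F$ such that $S:=J\setminus(F_1\cup\dots\cup F_m)$ satisfies
\[ \sum_{c=1}^t\max\Big(0,\ |S\cap K_c|-\frac{|K_c|}{\rho}\Big)\le t\eta^{-2}\sqrt m. \]
\end{lemma}
\begin{proof}
First draw the sets independently, taking $F$ with probability $x^*_F/\lambda$. Each draw contains a given item with probability at least $1/\lambda$. So $N_c:=|S\cap K_c|$ has $\E N_c\le|K_c|/\rho$.

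Changing one draw changes $N_c$ by at most $\eta^{-2}$. By the Efron--Stein inequality, the variance of $N_c$ is at most $m\eta^{-4}$. So $\Psi:=\sum_c(N_c-\E N_c)^2$ has $\E\Psi\le tm\eta^{-4}$.

Given some of the draws, we can compute exactly the probability that any one or two given items end up in $S$. Hence, we can compute the conditional expectation of $\Psi$. Fix the draws one at a time without increasing this expectation. In the end, $\Psi\le tm\eta^{-4}$. By the Cauchy--Schwarz inequality, $\sum_c|N_c-\E N_c|\le\sqrt{t\Psi}\le t\eta^{-2}\sqrt m$.
\end{proof}

\begin{algorithm}[!ht]
\caption{$\hasp(I)$: Returns a demand packing of $I$.}
\begin{algorithmic}[1]
\State $(\eta,I_0,J)=\glue(I)$. Pack $I_0$ using Fact~\ref{fact:nfdh}(a).
\State Compute the groups $J_0,K_1,\dots,K_t$ and the types $\tau_1,\dots,\tau_t$.
\State Solve \eqref{eq:biglp}, and find $F_1,\dots,F_m$ and $S$ using Lemma~\ref{lem:sample}.
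\State Use one bin for each $F_j$, keeping only the first occurrence of each item.
\State Pack $S$ using $\packtypes(S)$.
\State Replace the items of $J$ by their contents, and \Return all the bins.
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and Running Time of $\hasp$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale an optimal solution to $\LP(b(J))$ by $1/\rho$. Cover whatever is still missing from $b(S)$ by configurations that hold a single item. By Lemmas~\ref{lem:lp} and~\ref{lem:sample},
\[ \LP(b(S))\le\frac{\LP(b(J))}{\rho}+t\eta^{-2}\sqrt m\le\frac{\opt(J)}{1-2\eps}+\eps m+O_\eps(1). \]
Recall that $m\le\opt(J)\ln\rho+1$. So by \eqref{eq:packtypes}, the number of bins used for $J$ is at most
\[ m+\LP(b(S))+\eps\opt(J)+O_\eps(1)\le(1+\ln\rho+O(\eps))\opt(J)+O_\eps(1). \]
By Property~\ref{prop:glue}, $\hasp(I)$ uses at most $(1+\ln\rho+O(\eps))\opt(I)+O_\eps(1)$ bins in total. Every step is deterministic and takes polynomial time for fixed $\eps$. Rescaling $\eps$ proves the theorem.
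\end{proof}

Our rounding of the widths cannot lose less than a factor $3/2$. To see this, take $2k$ items of size $(\frac12+u)\times1$ and $2k$ items of size $(\frac12-u)\times1$, for a tiny $u>0$. They fit into $2k$ bins, but the rounded items need $3k$ bins. If Theorem~\ref{thm:struct} holds with $3/2$ in place of $19/12$, then the same algorithm with $\rho=3/2$ has AAR $1+\ln(3/2)+\eps$. We leave this open.

\section{Extensions}\label{sec:ext}

Our tools give three more results. The first is an analogue of a result of Khan and Sharma~\cite{ks} for 2BP.

\begin{theorem}
For every $\eps>0$, each of the following can be done in polynomial time.
\begin{enumerate}
\item[(i)] Pack $I$ into $(1+O(\eps))\opt(I)+O_\eps(1)$ bins, if every item has a side of length at most a certain constant $\delta^*(\eps)>0$.
\item[(ii)] Pack $I$ into $(1+O(\eps))\opt(I)+O_\eps(1)$ bins of length $1+\eps$ and capacity $1$.
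\item[(iii)] Pack $I$ \emph{geometrically} into $(T_\infty+O(\eps))\opt(I)+O_\eps(1)$ bins, where $\opt(I)$ is still the demand optimum.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\delta^*$ be the number $\delta_{2/\eps}$ from Appendix~\ref{app:glue}. Then no item is big, so $J$ consists only of containers and has $O_\eps(1)$ distinct sizes. Use these sizes as the types. Rounding up an extreme point of the LP packs $J$ into $\opt(J)+O_\eps(1)$ bins.

(ii) By \eqref{eq:round} and Lemma~\ref{lem:stretch}, the rounded items can be packed into $\opt(J)$ bins of length $1+\eps$. Shrinking the items of $K_c^-$ to $\tau_c$ shows that $\LP(b(J))\le\opt(J)$ when configurations are defined for the longer bins. Run $\harp$ with these configurations.

(iii) Run $\harp$, but allow only configurations made of shelves of total height at most $1$. Here a shelf holds $\lfloor1/\omega\rfloor$ copies of one type of width $\omega$. The output is then a geometric packing. Define $z$ from the dual solution as in Lemma~\ref{lem:lp}, and let $v(i):=z(i)/f(w(i))$. Repeating a stack and shrinking its items to types gives an allowed configuration, so $v$ is at most $1$ on every stack. By Theorem~\ref{thm:dff} with $g=f/T_\infty$, every bin $B$ of an optimal packing of $J$ has $z(B)\le T_\infty$. So the LP has value at most $T_\infty\opt(J)$.
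\end{proof}

\appendix

\section{Details of the $\glue$ Subroutine}\label{app:glue}

This section proves Property~\ref{prop:glue}. The grouping of items with a small side follows Kenyon and R\'emila~\cite{kr}. Start times are discretized in a similar spirit in work on demand strip packing~\cite{deppert,galvez}.

\subsection{Classifying the Items}

For $\delta$ such that $1/\delta$ is an integer, define
\[
L:=\frac1{\eps\delta},\quad \beta:=\eps^2\delta^2,\quad P:=\frac5{\beta\delta},\quad Q:=(L+1)^{1/\delta},\quad \eta:=\frac{\beta}{PQ+1},\quad \mu(\delta):=\eps\eta.
\]
Then $L$, $\beta/\eta$ and $1/\mu(\delta)$ are integers. Let $\delta_0:=\eps$ and $\delta_{j+1}:=\mu(\delta_j)$.

Consider the $2/\eps$ disjoint ranges $(\delta_{j+1},\delta_j]$, for $0\le j<2/\eps$. An item has sides in at most two of them. So for some $j$, the items having a side in $(\delta_{j+1},\delta_j]$ have total area at most $\eps a(I)$. Put these items into $I_0$. Fix $\delta:=\delta_j$, $\mu:=\delta_{j+1}$ and the corresponding values of the parameters above. Each remaining item is
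\begin{itemize}
\item \emph{big}, if $w>\delta$ and $h>\delta$;
\item \emph{flat}, if $w>\delta$ and $h\le\mu$;
\item \emph{thin}, if $w\le\mu$ and $h>\delta$; or
\item \emph{tiny}, if $w\le\mu$ and $h\le\mu$.
\end{itemize}

\subsection{Building the Containers}

Put the flat items on top of each other in non-increasing order of width. Their total height $H$ is at most $a(I)/\delta$. Cut this pile into $L$ \emph{layers} of height $H/L$, where layer $1$ is the widest. Move into $I_0$ the items of layer $1$ and the fewer than $L$ items that are cut. Their area is at most $H/L+L\le\eps a(I)+L$.

For $2\le j\le L$, let $W_j$ be the largest width occurring in layer $j$. The uncut items of layer $j$ form a \emph{class}. Pack them by Next-Fit into containers of width $W_j$ and height $\eta$. Define the \emph{nominal area} of this class as $W_jH/L$.

Treat the thin items in the same way, with widths and heights exchanged. Their containers have width $\eta$ and height $H_j$, where $H_j$ is the largest height in the $j$th layer of thin items.

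The tiny items form one more class, whose nominal area is their total area. Pack them by NFDH into square containers of side $\eta$.

Let $J$ consist of the big items and the non-empty containers. All of them have both sides in $[\eta,1]$. Parts (a) and (b) of Property~\ref{prop:glue} and the running time are now clear.

For flat and thin classes, every container but the last is filled to at least $\eta-\mu=(1-\eps)\eta$ along its side of length $\eta$. For the tiny class, we use Fact~\ref{fact:nfdh}(b). So the containers of a class of nominal area $A$ have total area at most
\begin{equation}\label{eq:cont}
(1-\eps)^{-2}A+1\le(1+3\eps)A+1.
\end{equation}

\subsection{Making Room for the Containers}

Take an optimal packing of $I$, and remove the items that have a side in $(\mu,\delta]$. Cut the flat and thin items into pieces along the layer boundaries.

For $2\le j\le L$, every flat piece in layer $j-1$ has width at least $W_j$. Shorten it to width $W_j$, keeping its start time, and call it \emph{material} of the class of layer $j$. Remove the flat pieces of layer $L$. Do the same for thin pieces, lowering those of layer $j-1$ to height $H_j$. The tiny items are the material of their own class.

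The material of each class has exactly the nominal area of that class. In particular, the nominal areas sum to at most $a(I)$. In each bin, we now turn the material into \emph{slots}, which are places reserved for containers.

\paragraph{Flat material.}
Fix a flat class, of width $W>\delta$, and a cell $[p\delta,(p+1)\delta)$, where $0\le p<1/\delta$ is an integer. Consider the material of this class that starts in this cell. Let $G$ be its total height, and let $N(x)$ be the total height of the part that starts at or before time $x$. Its load at time $x$ is $N(x)-N(x-W)$.

Let $k:=\lfloor G/\beta\rfloor$. If $k=0$, discard this material. Otherwise, replace it by $k-1$ \emph{blocks} of width $W$ and height $\beta$. Choose their start times so that the total height of the blocks starting at or before $x$ is
\[ N'(x):=\beta\min\big(\lfloor N(x)/\beta\rfloor,\ k-1\big). \]
Every block starts at a time when some of the material started, so it lies inside the bin.

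The load does not increase at any time $x$. Indeed, the cell is shorter than $W$, so $N(x-W)=0$ or $N(x)=G$.
\begin{itemize}
\item If $N(x-W)=0$, the new load is $N'(x)\le N(x)$.
\item If $N(x)=G$, the new load is $\beta(k-1)-N'(x-W)$. This is either $0$, or else $N'(x-W)>N(x-W)-\beta$ and it is less than $G-N(x-W)$.
\end{itemize}

We lose area less than $2\beta$ for each class and cell. This is at most $2\beta L/\delta=2\eps$ in the whole bin. Split each block into $\beta/\eta$ slots of height $\eta$.

\paragraph{Thin and tiny material.}
By area, the bin has at most $\delta^{-2}$ big items and at most $1/(\beta\delta)$ blocks. Their endpoints divide $[0,1)$ into at most $P$ segments. Within a segment, their load is constant.

At any time, at most $1/\delta$ thin pieces are alive. Call the multiset of their classes the \emph{pattern} at that time. There are at most $Q$ patterns. Remove the tiny items, and rearrange the thin material within each segment so that the times having the same pattern form an interval. This gives at most $PQ$ intervals, and the load on each is constant and at most $1$. The free area of the bin is at least the area of the removed tiny items.

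In an interval of length $\ell$ and free height $\phi$, mark $\lfloor\ell/\eta\rfloor$ columns of width $\eta$. In each column, make one thin slot for each member of the pattern, and make $\lfloor\phi/\eta\rfloor$ square slots of side $\eta$. The thin material and free area that do not become slots have total area at most $\eta PQ+\eta=\beta\le\eps$.

\paragraph{Filling the slots.}
We have kept the big items in their $\opt(I)$ bins. The slots of each class have total area at least the nominal area of the class minus a loss, and the losses sum to at most $3\eps\opt(I)$.

Put as many containers as possible into slots of their class. There are at most $2L$ classes. So by \eqref{eq:cont}, the containers left over have total area at most
\[ 3\eps a(I)+2L+3\eps\opt(I)\le6\eps\opt(I)+2L. \]
By Fact~\ref{fact:nfdh}(a), they can be packed into $24\eps\opt(I)+8L+3$ new bins. This proves Property~\ref{prop:glue}(c). \qed

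\section{Weighting Functions for Demand Packings}\label{app:dff}

\begin{proof}[Proof of Theorem~\ref{thm:dff}]
Form a $0/1$ matrix $M$ with one column for each item and one row for each start time, with the rows in increasing order of time. An entry is $1$ iff the item is alive at that time. The ones in each column are consecutive, so $M$ is totally unimodular. Every column is non-zero. Hence, $\{u\ge0:Mu\le\mathbf 1\}$ is a polytope whose vertices are $0/1$ vectors.

Two overlapping items are both alive at the later of their start times. So every vertex is the indicator vector of a chain. The vector $v$ lies in the polytope, so
\[ \sum_{i\in B}v(i)\,g(w(i))\le\max_{C\text{ chain}}\ \sum_{i\in C}g(w(i)). \]
The right side is at most $1$, because every chain has total width at most $1$.
\end{proof}

The last proof adapts the longest-chain argument used for geometric packings in~\cite{bcs,sharma}.

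\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
Let $\widehat s(i)$ be the maximum of $\what(C)$ over all chains $C$, including the empty one, whose items end at or before time $s(i)$. Start item $i$ at time $\widehat s(i)$. Adding $i$ to such a chain gives another chain. Hence, $\widehat s(i)+\what(i)\le W$. For the same reason, if $i$ ends at or before $s(j)$ in the old packing, then $\widehat s(j)\ge\widehat s(i)+\what(i)$.

So items that are alive together in the new schedule overlap pairwise in the old packing. They were then all alive at the latest of their old start times. Therefore, their total height is at most $1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ago} S. Albers, W. G\'alvez and \"O. B. \"Ozdemir. On the 2D demand bin packing problem: hardness and approximation algorithms. 2025.
\bibitem{tight2} A tight 2-approximation for demand bin packing. arXiv:2612.13077, 2026.
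\bibitem{bcs} N. Bansal, A. Caprara and M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{bk} N. Bansal and A. Khan. Improved approximation algorithm for two-dimensional bin packing. \emph{SODA}, 2014.
\bibitem{bladek} I. B{\l}\k{a}dek, M. Drozdowski, F. Guinand and X. Schepler. On contiguous and non-contiguous parallel task scheduling. \emph{J. Scheduling} 18, 2015.
\bibitem{caprara} A. Caprara. Packing $d$-dimensional bins in $d$ stages. \emph{Math. Oper. Res.} 33, 2008.
\bibitem{cn} J. Carlier and E. N\'eron. Computing redundant resources for the resource constrained project scheduling problem. \emph{European J. Oper. Res.} 176, 2007.
\bibitem{cgjt} E. G. Coffman, M. R. Garey, D. S. Johnson and R. E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. \emph{SIAM J. Comput.} 9, 1980.
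\bibitem{deppert} M. A. Deppert, K. Jansen, A. Khan, M. Rau and M. Tutas. Peak demand minimization via sliced strip packing. \emph{Algorithmica} 85, 2023.
\bibitem{eberle} F. Eberle, F. Hommelsheim, M. Rau and S. Walzer. A tight $(3/2+\eps)$-approximation algorithm for demand strip packing. \emph{SODA}, 2025.
\bibitem{fs} S. P. Fekete and J. Schepers. A general framework for bounds for higher-dimensional orthogonal packing problems. \emph{Math. Methods Oper. Res.} 60, 2004.
\bibitem{fvl} W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica} 1, 1981.
\bibitem{galvez} W. G\'alvez, F. Grandoni, A. Jabal Ameli and K. Khodamoradi. Approximation algorithms for demand strip packing. \emph{APPROX}, 2021.
\bibitem{jp} K. Jansen and L. Pr\"adel. New approximability results for two-dimensional bin packing. \emph{Algorithmica} 74, 2016.
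\bibitem{kr} C. Kenyon and E. R\'emila. A near-optimal solution to a two-dimensional cutting stock problem. \emph{Math. Oper. Res.} 25, 2000.
\bibitem{ks} A. Khan and E. Sharma. Tight approximation algorithms for geometric bin packing with skewed items. \emph{APPROX}, 2021.
\bibitem{leelee} C. C. Lee and D. T. Lee. A simple on-line bin-packing algorithm. \emph{J. ACM} 32, 1985.
\bibitem{sharma} E. Sharma. Harmonic algorithms for packing $d$-dimensional cuboids into bins. arXiv:2011.10963, 2020.
\end{thebibliography}

\end{document}
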